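\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\Jac}{\operatorname{Jac}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill$\Box$\medskip}

\begin{document}

\title{Existence of totally real Lefschetz pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed real symplectic 4-manifold with integral symplectic class and non-empty real part carries a real symplectic Lefschetz pencil all of whose critical points are real. It follows that a closed real 4-manifold has such a totally real pencil if and only if it has a real point and a real symplectic form. In particular, every real symplectic 4-manifold with a real point is described, after equivariant blow-ups, by one of Salepci's real Lefschetz chains.
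\end{abstract}
\maketitle

\section{Introduction}

A real symplectic manifold is a symplectic manifold with an involution that changes the sign of the symplectic form. The basic examples are smooth projective varieties defined over $\R$, with complex conjugation. By the work of Donaldson \cite{Do} and Gompf \cite{Go2}, the closed 4-manifolds which are symplectic are exactly those which carry Lefschetz pencils, and Gayet \cite{Ga} showed that Donaldson's pencils can be made to respect the involution. The critical points of such a pencil are either real or come in conjugate pairs. If there are no conjugate pairs, the pencil is called {\em totally real}. Salepci \cite{S1} classified totally real Lefschetz fibrations by finite sequences of involutions and invariant curves on a surface, the {\em real Lefschetz chains}. This leaves the question of which real 4-manifolds her classification reaches.

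We answer this question for pencils. Our main result, Theorem~\ref{main} in Section~\ref{sec:pencils}, says that a closed real symplectic 4-manifold with integral symplectic class and non-empty real part always has totally real symplectic Lefschetz pencils. In Section~\ref{sec:chains} we deduce a totally real form of the Donaldson--Gompf correspondence: a closed real 4-manifold has a totally real pencil if and only if it has a real point and a real symplectic form (Theorem~\ref{char}). Hence every such manifold, and in particular every real projective surface with a real point, has a blow-up which is determined by a real Lefschetz chain (Corollary~\ref{chains}). Moreover, every finitely presented group is the fundamental group of a totally real Lefschetz fibration (Corollary~\ref{groups}).

Totally real fibrations have so far been produced on special manifolds. The elliptic ones are studied in \cite{S1,S2,DS}. The method of real morsifications of A'Campo \cite{AC} and Gusein-Zade \cite{GZ}, recently extended in \cite{PC}, gives local examples from plane curve singularities, and Giroux \cite{Gi} extends Morse functions to Lefschetz fibrations on cotangent bundles. Gayet's theorem applies in general, but it does not exclude non-real critical points, and one should expect many of them. For instance, a random real pencil of degree $d$ on a real projective surface has on the order of $d^2$ critical points, of which on average only $O(d)$ are real \cite{An}.

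We start from Gayet's pencil and raise its degree by creating double fibers and then perturbing them. This operation comes from the degree doubling of Smith \cite{Sm} and Auroux and Katzarkov \cite{AK}. We also borrow the use of Chebyshev polynomials from \cite{GZ}, and the idea of moving critical values by polynomials from the proof of Belyi's theorem. Degree doubling keeps all the old critical points. The new ingredient here is to double a {\em singular} fiber and to perturb it so that its non-real nodes disappear. The local model is $(xy)^2+\e x$, which, like Broughton's well-known polynomial $x^2y+x$, has no critical point. We extend this model along the fiber in such a way that all the critical points we create are real.

The paper is arranged as follows. Section~\ref{sec:def} fixes the terminology and gives a criterion for fibers to be symplectic. In Section~\ref{sec:cov} we solve the analogous problem for branched coverings of the sphere with prescribed poles. Section~\ref{sec:weighted} contains the removal of non-real critical points, which is carried out for pencils with a multiple fiber at infinity. In Section~\ref{sec:pencils} we get rid of the multiple fiber and prove the main theorem. Section~\ref{sec:chains} gives the consequences.

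Let us stress that the construction is symplectic. On a projective surface we do not claim that the pencils are holomorphic. Their base points need not be real.

\section{Basic definitions}\label{sec:def}

Let $X$ be a closed connected oriented smooth 4-manifold. A {\em real structure} on $X$ is an orientation preserving involution $c$ whose fixed set $\R X$ is empty or two-dimensional. On an oriented surface $\Sigma$, a real structure is an orientation reversing involution, again denoted by $c$, with fixed set $\R\Sigma$. Fixed points are called {\em real}. A map $f$ to $\C$ or $\CP^1$ is {\em real} if $f\circ c=\bar f$. Complex charts $z_p$ centered at the points $p$ of a finite invariant set are {\em equivariant} if $z_{c(p)}=\overline{z_p\circ c}$.

All charts preserve orientation. All neighborhoods, cut-off functions and retractions are chosen compatibly with $c$, and whatever is done at a non-real point is repeated symmetrically at its conjugate.

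\begin{defn}
A {\em real Lefschetz pencil} consists of a non-empty finite invariant set $B\subset X$ and a smooth real map $f:X\setminus B\to\CP^1$ such that:
\begin{itemize}
\item $f=x/y$ in equivariant charts $(x,y)$ at the points of $B$;
\item $f$ has finitely many critical points, with distinct values, and is a holomorphic Morse function in equivariant charts at these points;
\item each fiber $F_t=f^{-1}(t)\cup B$ has a point of $B$ on each irreducible component.
\end{itemize}
The pencil is {\em totally real} if all critical points, or equivalently all critical values, are real.
\end{defn}

The regular fibers of a pencil are connected, see \cite[Section 8.1]{GS}.

A symplectic form $\omega$ inducing the orientation of $X$ is {\em real} if $c^*\omega=-\omega$. It defines an indefinite Hermitian form $H$ on complex covectors by
$$i\,\alpha\wedge\bar\beta\wedge\omega=H(\alpha,\beta)\,\omega\wedge\omega .$$
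We call a map $f$ to $\C$ or $\CP^1$ {\em positive} at a point if $H(df,df)>0$ there. This means that $f$ is a submersion and that $\omega$ is positive on the oriented fiber. A chart $(x,y)$ is {\em tame} if $H$ is positive definite on the span of $dx$ and $dy$, that is, if $\omega$ tames its complex structure.

We shall constantly use two facts. A function which is holomorphic in a tame chart is positive at its regular points. Positivity on a compact set survives $C^1$-small perturbations. For example, we can move a critical value slightly by adding a small constant near the critical point and cutting it off.

\begin{defn}
A real Lefschetz pencil is {\em symplectic of degree $d$} if its charts are tame, it is positive at all regular points, and its fibers are Poincar\'e dual to $d[\omega]$.
\end{defn}

In this case the condition on irreducible components is automatic. Indeed, intersecting a component $A$ with another fiber shows that $A$ contains $d\int_A\omega>0$ base points.

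\begin{thm}[Gayet {\cite[Th\'eor\`eme 4]{Ga}}]\label{gayet}
If $\omega$ is a real symplectic form with integral class, then $X$ has a real symplectic Lefschetz pencil of some degree $d\geq1$.
\end{thm}

\begin{rem}
The definition in \cite{Ga} does not ask for equivariant charts or distinct critical values. Both are easily arranged. Let $z$ be the chart at a real base point and put $z'=\overline{z\circ c}$. The transition from $z$ to $z'$ preserves every complex line through $0$, so its differential at $0$ is a complex scalar. For a generic constant $\mu$, the map $\mu z+\bar\mu z'$ is then an equivariant tame chart in which $f=x/y$.

At a real critical point $p$, the quadratic part $q$ of $f$ is a complex quadratic form for only one complex structure on $T_pX$. Hence this structure is reversed by $c$, and it is induced by an equivariant tame chart $z$. We have $f=f(p)+q+O(|z|^3)$, and $|dq|$ is comparable to $|z|$. So cutting off the remainder in a small ball preserves positivity. Finally, the critical values can be separated as explained above.
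\end{rem}

Let $S\subset X$ be a symplectic surface, given as the zero set of a positive function $w$, and let $\pi$ be a retraction of a neighborhood onto $S$. Every local complex coordinate $z$ on $S$ gives a chart $(z\circ\pi,w)$. We call $\pi$ {\em orthogonal} at a point of $S$ if $\ker d\pi$ is $\omega$-orthogonal to $TS$ there.

\begin{lem}\label{tube}
{\rm (a)} Where $\pi$ is orthogonal, $(z\circ\pi,w)$ is tame for every $z$. If $(z\circ\pi,w)$ is tame along an annulus $\{r\leq|z|\leq r'\}$, then we can interpolate across this annulus from $\pi$ to any orthogonal retraction, keeping the chart tame.

{\rm (b)} Let $\pi$ be orthogonal along a compact set $S_0\subset S$. There is $\eta>0$ with the following property. If $V:S\to\C$ satisfies $|dV|<\eta$ and has Jacobian $\Jac V\geq0$ on $S_0$, then $w^2+V\circ\pi$ is positive on $\pi^{-1}(S_0)\cap\{|w|<\eta\}$, except at the points of $S_0$ where $\Jac V=0$.
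\end{lem}

\begin{pf}
(a) Let $\pi_1$ be orthogonal and put $\theta=d(z\circ\pi_1)$. Along $S$, the covectors $\theta,\bar\theta,dw,d\bar w$ are mutually $H$-orthogonal. Moreover $H(\theta,\theta)>0$ and $H(dw,dw)=-H(d\bar w,d\bar w)>0$. For any retraction $\pi$ we have $d(z\circ\pi)=\theta+a\,dw+b\,d\bar w$ along $S$, and the chart is tame exactly when
$$|b|^2H(dw,dw)<H(\theta,\theta).$$
This holds if $b=0$. Replacing $z\circ\pi$ by $(1-\beta)\,z\circ\pi+\beta\,z\circ\pi_1$, with a cut-off function $0\leq\beta\leq1$, replaces $b$ by $(1-\beta)b$. So it preserves the inequality.

(b) For $G=w^2+V\circ\pi$ we have
$$H(dG,dG)=4|w|^2H(dw,dw)+4\operatorname{Re}\big(wH(dw,\pi^*dV)\big)+H(\pi^*dV,\pi^*dV).$$
For every covector $\alpha$ on $S$, the quantity $H(dw,\pi^*\alpha)$ vanishes along $S_0$. Hence the middle term is $O(|w|^2|dV|)$. Near $S_0$, the last term is a positive multiple of $(\Jac V)\circ\pi$. Thus
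$$H(dG,dG)\geq (C_1-C_2|dV|)\,|w|^2+C_1(\Jac V)\circ\pi$$
with constants $C_1,C_2>0$ independent of $V$.
\end{pf}

\section{Totally real coverings of the sphere}\label{sec:cov}

In this section $(\Sigma,c)$ is a closed connected real surface of genus $g$ with $\R\Sigma\neq\emptyset$. No complex structure is fixed on it.

\begin{defn}
A {\em covering} is a non-constant smooth real map $V:\Sigma\to\CP^1$ which is holomorphic for some complex structure inducing the orientation of $\Sigma$. It is {\em totally real} if its critical points, other than poles, are real and simple.
\end{defn}

A real map which is holomorphic in local coordinates near finitely many points, and is an orientation preserving local diffeomorphism elsewhere, is a covering. Indeed, we can pull back the complex structure of $\CP^1$.

We shall adjust coverings by equivariant diffeomorphisms of $\Sigma$, using two standard consequences of isotopy extension. First, finitely many non-real points in distinct orbits, together with local coordinates at them, can be moved to any other such configuration, provided that each point stays in its component of $\Sigma\setminus\R\Sigma$. This can be done away from $\R\Sigma$ and from any further given points. Second, real points can be slid along $\R\Sigma$, and two equivariant coordinates at a real point can be matched if they induce the same direction on $\R\Sigma$.

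We denote by $T_n$ the Chebyshev polynomial, so $T_n(\cos\theta)=\cos n\theta$. We also put
$$S_n(\zeta)=\frac1{2i}\left(\Big(\frac{\zeta+i}{\zeta-i}\Big)^n-\Big(\frac{\zeta-i}{\zeta+i}\Big)^n\right),\qquad\text{so}\quad S_n\big(\cot\tfrac\theta2\big)=\sin n\theta .$$
Both are totally real coverings $\CP^1\to\CP^1$. The poles of $S_n$ are $\pm i$, of order $n$.

\begin{lem}\label{bubble}
There is a totally real rational function $h$ with $h(\zeta)=\zeta+O(1/\zeta)$ at infinity whose finite poles are any one of the following:
\begin{itemize}
\item[(i)] two poles of given order $n\geq1$ at $\pm i$;
\item[(ii)] a pole of given order $n\geq2$ at $0$, with leading coefficient of given sign;
\item[(iii)] a simple pole at $0$.
\end{itemize}
\end{lem}

\begin{pf}
(i) Take $h=\zeta+AS_n$ with $A>0$ large. The derivative $h'$ has $2n+2$ zeros in $\C$. On the real axis, $h'=1-2An\cos(n\theta)/(1+\zeta^2)$ with $0<\theta<2\pi$. There are $n+1$ intervals on which $\cos n\theta>0$. On each of them $h'$ tends to $1$ at both ends and is negative somewhere inside. So all the zeros are real and simple.

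(ii) Take a polynomial of degree $n+1$ with simple real zeros. Translate one of its critical points to $0$ and divide by the value there. We get a polynomial $Q$ with simple real zeros, $Q(0)=1$ and $Q'(0)=0$. Consecutive critical values have opposite signs and $n\geq2$, so the leading coefficient of $Q$ can have either sign. Write $Q(t)=1-t^2p'(t)$ with $p(0)=0$. Then $h=\zeta+p(1/\zeta)$ satisfies $h'(\zeta)=Q(1/\zeta)$.

(iii) Take $h=\zeta+1/\zeta$.
\end{pf}

Given such an $h$, cut off $h-\zeta$ on the annulus $\rho/2\leq|\zeta|\leq\rho$, with $\rho$ large. We obtain a real map $\tilde h$ which equals $h$ for $|\zeta|\leq\rho/2$, equals $\zeta$ for $|\zeta|\geq\rho$, and is an orientation preserving local diffeomorphism in between.

Let $o$ be a real regular point of a totally real covering $V$, with finite value $a$. For small $\kappa>0$, the coordinate $\zeta=(V-a)/\kappa$ identifies a small neighborhood of $o$ with the disc $|\zeta|<3\rho$. Replacing $V$ by $a+\kappa\tilde h(\zeta)$ on this disc gives a totally real covering with additional poles. We call this {\em inserting $h$ at $o$}.

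\begin{prop}\label{cov}
Let $B\subset\Sigma$ be a non-empty finite invariant set with equivariant coordinates $y_b$, $b\in B$.

{\rm (a)} If $n\geq4g+4$, there is a totally real covering $V$ with set of poles $B$ such that $V=y_b^{-n}$ near each $b$. We may also require an interval of real regular values, each of which has both a real and a non-real preimage.

{\rm (b)} If $|B|\geq4(g+1)^2$, there is a totally real covering $V$ with set of poles $B$ such that $V=\pm1/y_b$ near each $b$, for some choice of signs.
\end{prop}

\begin{pf}
(a) Fix $b_0\in B$. We start on $\CP^1$ with $V_0=T_n$ if $b_0$ is real, and with $V_0=S_n$ otherwise. In both cases $V_0$ has at least $4g$ zeros on $\R$, and the sign of $V_0'$ alternates along them.

Take two of these zeros, and use $u=V_0$ and $v=V_0$ as coordinates near them. For small $\delta>0$, remove the discs $|u|<\delta$ and $|v|<\delta$ and glue by $uv=\delta^2$. On the neck use the function $u+v$, and cut off its smaller term on a fixed annulus at each end. The result is a covering with two new critical points $u=\pm\delta$, which are real and simple. The effect on the quotient disc $\CP^1/c$ is to attach a band at the two zeros. The band is untwisted if the signs of $V_0'$ at these zeros differ, and twisted if they agree.

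The quotient $\Sigma/c$ is a compact connected surface with non-empty boundary and Euler characteristic $1-g$. So it is a disc with $g$ bands, and we may assume that $b_0$ lies in the disc, away from the $2g$ feet of the bands. Group $4g$ consecutive zeros of $V_0$ into $2g$ consecutive pairs, one pair for each foot, in the order in which the feet occur along the boundary. If $b_0$ is real, count this order starting from $b_0$. By choosing one zero from each pair, we can give every band the required twisting. A real surface is determined by its quotient. We thus obtain a totally real covering $V$ on $\Sigma$ whose only poles are $b_0$ and $c(b_0)$, of order $n$.

If $b_0$ is real, change the sign of $V$ if necessary so that $V>0$ for small $y_{b_0}>0$. After a small isotopy, the other real points $b\in B$ are regular points of $V$. At each of them insert the function of Lemma~\ref{bubble}(ii), with the sign for which $V>0$ for small $y_b>0$. For each remaining conjugate pair in $B$, insert the function of Lemma~\ref{bubble}(i) at some real regular point. Now an equivariant diffeomorphism brings the poles to $B$ and the germs of $V$ to the form $y_b^{-n}$.

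Finally, perturb $V$ near its finite critical points so that their values are distinct. There is at least one such value, and the number of real preimages changes by $2$ across it. Since $\deg V\geq4$, on one side this number is neither $0$ nor $\deg V$.

(b) Let $C$ be a component of $\R\Sigma$ with the largest number $r$ of points of $B$, and put $n=r+|B\setminus\R\Sigma|$. There are at most $g+1$ components, so $n\geq|B|/(g+1)\geq4g+4$. By (a), there is a totally real covering $V$ with a single pole, lying on $C$, near which $1/V=z^n$.

Perturb $2^{1-n}T_n$ so that its critical values are distinct, and add a constant growing from $0$ to $+\infty$. The number of real zeros passes from $n$ to $0$ or $1$ in steps of two. As $r\equiv n\pmod2$, we find a monic real polynomial $Q$ of degree $n$ with simple real critical points and simple zeros, exactly $r$ of which are real. Replace $z^n$ by $\delta^nQ(z/\delta)$, with $\delta$ small, and cut off the difference on a fixed annulus. The covering is still totally real. It has $r$ simple poles on $C$ and $n-r$ non-real simple poles. Insert the function of Lemma~\ref{bubble}(iii) on the other components of $\R\Sigma$ as many times as needed, and conclude with an equivariant diffeomorphism.
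\end{pf}

The next lemma provides the coverings that we shall use on singular fibers. Its point is that the sizes $\e$ and $\e^2$ occur in the same covering.

\begin{lem}\label{twoscale}
Let $B$, $y_b$ and $n$ be as in Proposition~\ref{cov}{\rm(a)}, and let $\sigma=\pm1$. Let $r_1,q_1,\dots,r_l,q_l$, with $l\geq0$, be non-real points of $\Sigma\setminus B$ in distinct orbits. Fix a coordinate $x$ centered at each $r_j$ and a coordinate $y$ centered at each $q_j$. Then there are real numbers $a_j$ and, for small $\e>0$, totally real coverings $V_\e$ with poles exactly at $B$ and the points $q_j,c(q_j)$, such that
\begin{equation}\label{germs}
V_\e=\begin{cases}
\sigma\e\,y_b^{-n}&\text{near } b\in B,\\
\e a_j+\e x&\text{near } r_j,\\
\e a_j-\e^2/(4y^2)&\text{near } q_j,
\end{cases}
\end{equation}
on neighborhoods independent of $\e$. Moreover, $V_\e=O(\e)$ in $C^1$ on every compact set containing no pole.
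\end{lem}

\begin{pf}
Let $V$ be $\sigma$ times the covering of Proposition~\ref{cov}(a). Choose distinct real regular values $a_j$, each with a real preimage $o_j$ and a non-real preimage $r_j'$. Let $h$ be given by Lemma~\ref{bubble}(i) with poles of order two. As in the definition of insertion, take small discs $|\zeta|<3\rho$ about the points $o_j$, where $\zeta=(V-a_j)/\kappa$.

Let $\beta$ be a smooth non-decreasing function which is $0$ on $[0,\rho]$ and $1$ on $[2\rho,\infty)$. For $0<\e<\kappa$, put $V_\e=\e V$ outside the discs, and
$$V_\e=\e a_j+\e\big(\e+(\kappa-\e)\beta(|\zeta|)\big)\,\tilde h(\zeta)$$
on the disc about $o_j$. For $|\zeta|\geq2\rho$ this equals $\e V$, and for $|\zeta|\leq\rho$ it equals $\e a_j+\e^2\tilde h$. In between, $V_\e-\e a_j$ preserves the argument of $\zeta$ and its modulus has positive radial derivative. Hence $V_\e$ is a totally real covering, and the $C^1$ bound is clear.

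Let $q_j'$ be one of the two poles in the disc about $o_j$. Near $q_j'$ we have $h=-1/(4y'^2)$ for a suitable coordinate $y'$. Near $r_j'$ we use the coordinate $x'=V-a_j$. After replacing $r_j'$ or $q_j'$ by its conjugate if necessary, these points lie in the same components of $\Sigma\setminus\R\Sigma$ as $r_j$ and $q_j$, respectively. It remains to compose $V_\e$ with an equivariant diffeomorphism, independent of $\e$ and equal to the identity near $B$, which takes $(r_j,x)$ to $(r_j',x')$ and $(q_j,y)$ to $(q_j',y')$.
\end{pf}

\section{Weighted pencils and removal of non-real critical points}\label{sec:weighted}

In this section and the next, $\omega$ is a real symplectic form on $X$. Let $D\subset X$ be a closed connected invariant symplectic surface.

\begin{defn}
A {\em weighted pencil of order $k$} with pole $D$ consists of a non-empty finite invariant set $B\subset D$ and a smooth real function $f:X\setminus D\to\C$ such that:
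\begin{itemize}
\item $D=\{y=0\}$ and $f=x/y^k$ in equivariant tame charts at the points of $B$;
\item near each point of $D\setminus B$ we have $f=w^{-k}$, where $w$ is a positive function with zero set $D$;
\item $f$ has finitely many critical points, is a holomorphic Morse function in equivariant tame charts at these points, and is positive elsewhere.
\end{itemize}
\end{defn}

Several critical points may now have the same value. A real symplectic Lefschetz pencil for which $\infty$ is a regular value is a weighted pencil of order $1$.

For $t\in\C$, the fiber $F_t=f^{-1}(t)\cup B$ is a compact nodal symplectic surface. It is smooth at the points of $B$, where $y$ is a coordinate on it. We call a real value $t$ {\em $n$-admissible} if $F_t$ has no real node, and its normalization is connected, has a real point, and has genus $g$ with $4g+4\leq n$.

\begin{prop}\label{key}
Let $f$ be a weighted pencil of order $k$. Let $P$ be a real polynomial of degree $m\geq2$ whose critical points are real, simple and $km$-admissible for $f$. Let $Z$ be the union of the fibers of $f$ over these points. Then for small $\e>0$ there are weighted pencils $f_\e$ of order $km$, with the same pole and $m|B|$ base points, such that:
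\begin{itemize}
\item[(a)] $f_\e=P\circ f+\e y^{-km}$ on a fixed neighborhood of $B$, and $f_\e$ has no critical point there;
\item[(b)] as $\e\to0$, the maps $f_\e:X\setminus B\to\CP^1$ converge to $P\circ f$ in $C^1$ on compact sets;
\item[(c)] $f_\e=P\circ f$ on a fixed neighborhood of each critical point of $f$ outside $Z$;
\item[(d)] all the other critical points of $f_\e$ are real and lie on $Z$.
\end{itemize}
\end{prop}

The new base points tend to $B$, so (b) makes sense. By (d), all non-real critical points on $Z$ have been removed.

\smallskip
\begin{pf}
Put $n=km$. We first construct a function $G_\e$ near $Z$, then find its critical points, and finally glue it to $P\circ f$.

{\em Construction near $Z$.} Let $t$ be a critical point of $P$. Near $F_t\setminus B$ we can write
$$P\circ f=P(t)+\sigma w^2,\qquad\sigma=\pm1,$$
where $w$ is the composition of $f$ with a real holomorphic coordinate centered at $t$. Choose one node $p_j$ from each conjugate pair of nodes of $F_t$, and a tame chart at $p_j$ in which $w=xy$. Let $\Sigma$ be the normalization of $F_t$. Let $r_j,q_j\in\Sigma$ be the preimages of $p_j$ on the branches $\{y=0\}$ and $\{x=0\}$, with coordinates $x$ and $y$ respectively. Let $V_\e$ be given by Lemma~\ref{twoscale}. We fix disjoint coordinate discs about the points of $B$, the points $r_j,q_j$ and their conjugates, on which \eqref{germs} holds. We call them the {\em special discs}.

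Let $S$ be the complement in $F_t$ of $B$ and the nodes. We choose a retraction $\pi$ onto $S$ as follows. Close to the center of a special disc, $\pi$ preserves the coordinate $z$ of that disc, which is one of the functions $x,y$ of the ambient chart. Then $(z\circ\pi,w)$ is holomorphic in the ambient chart, so it is tame. By Lemma~\ref{tube}(a), we can make $\pi$ orthogonal near the boundaries of the special discs and outside them, while keeping these charts tame.

Let $\gamma(y)$ be a cut-off function which equals $1$ near $q_j$ and is supported where $\pi$ preserves $y$. Put $W_\e=w+\e\gamma(y)/(2y)$ over its support, and symmetrically near $c(q_j)$. Put $W_\e=w$ elsewhere. Near $S$ we define
$$G_\e=P(t)+\sigma\big(W_\e^2+V_\e\circ\pi\big).$$
Close to a base point, \eqref{germs} gives
\begin{equation}\label{base}
G_\e=P\circ f+\e y^{-n}.
\end{equation}
Since $w=xy$ near $p_j$, we have
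$$(xy)^2+\e x\;=\;w^2+\e x\;=\;\Big(w+\frac{\e}{2y}\Big)^2-\frac{\e^2}{4y^2}.$$
Therefore, close to $p_j$ and along {\em both} branches, \eqref{germs} gives
\begin{equation}\label{node}
G_\e=P(t)+\sigma\big((xy)^2+\e x+\e a_j\big).
\end{equation}
We use \eqref{base} and \eqref{node} to extend $G_\e$ to full neighborhoods of the base points and nodes. Different fibers meet only in $B$, and \eqref{base} does not depend on $t$. So $G_\e$ is a well-defined real function on $N\setminus D$, for a neighborhood $N$ of $Z$ independent of $\e$. On compact subsets of $N\setminus D$ we have $G_\e-P\circ f=O(\e)$ in $C^1$.

{\em Critical points of $G_\e$.} We check four regions, shrinking $N$ independently of $\e$ when necessary.

Near a base point, $(f,y)$ are holomorphic coordinates off $D$, so \eqref{base} has no critical point. Moreover $G_\e=(\hat P(x,y^k)+\e)/y^n$, where $\hat P(x,Y)=Y^mP(x/Y)$. On $D$ the numerator is a non-zero multiple of $x^m$ plus $\e$, so it has $m$ simple zeros. These are the new base points, and the numerator together with $y$ gives the required charts at them. At the other nearby points of $D$, we have $G_\e=\big(y(\hat P+\e)^{-1/n}\big)^{-n}$.

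Near a node, the partial derivatives of $(xy)^2+\e x$ are $2xy^2+\e$ and $2x^2y$. If the second vanishes, the first equals $\e$. So \eqref{node} has no critical point.

Over the remaining compact annuli in the special discs, the chart $(z\circ\pi,W_\e)$ is $C^1$-close to $(z\circ\pi,w)$, hence tame. In this chart $G_\e$ is holomorphic, and its derivative in $z$ does not vanish, by \eqref{germs}. Thus $G_\e$ is positive in these first three regions.

Over the complement of the special discs, $\pi$ is orthogonal, $W_\e=w$ and $dV_\e=O(\e)$. By Lemma~\ref{tube}(b), $G_\e$ is positive except at the critical points of $V_\e$ on $F_t$. These are real and simple. At each of them $V_\e=\mathrm{const}\pm z^2$ for an equivariant coordinate $z$. So $G_\e$ is a holomorphic Morse function in the equivariant chart $(z\circ\pi,w)$, which is tame by Lemma~\ref{tube}(a).

{\em Gluing.} We may assume that $N$ contains no critical point of $f$ outside $Z$, and meets $D$ only where \eqref{base} holds. Let $\chi$ be a cut-off function supported in $N$ and equal to $1$ near $Z$. Put
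$$f_\e=P\circ f+\chi\,(G_\e-P\circ f).$$
It remains to examine the closure $K$ of $\{\chi\neq1\}$, which is compact and disjoint from $Z$.

Near a point of $K\cap D$ we have $P\circ f=w_0^{-n}$ with $w_0$ positive, and $f_\e=w_\e^{-n}$ with $w_\e\to w_0$ in $C^1$. Indeed, near the support of $\chi$ we can take $w_\e=y(\hat P+\e\chi)^{-1/n}$, and elsewhere $w_\e=w_0$. So $f_\e$ has the required form on a fixed neighborhood of $K\cap D$. Near the critical points of $f$ in $K$ we have $f_\e=P\circ f$, which is Morse because $P'\neq0$ at their values. On the remaining compact part of $K$, the function $P\circ f$ is positive and $f_\e$ converges to it in $C^1$. Hence $f_\e$ is a weighted pencil for small $\e$, and (a)--(d) hold.
\end{pf}

\section{Lefschetz pencils associated to weighted pencils}\label{sec:pencils}

We now perturb the multiple fiber at infinity, again creating only real critical points.

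\begin{prop}\label{unfold}
Suppose that $D$ has genus $g$, has a real point, and is Poincar\'e dual to $d[\omega]$. Let $f$ be a weighted pencil of order $k\geq2$ with pole $D$, with only real critical points, and with at least $4(g+1)^2$ base points. Then $X$ has a totally real symplectic Lefschetz pencil of degree $kd$.
\end{prop}

\begin{pf}
By Proposition~\ref{cov}(b), there is a totally real covering $V$ of $D$ with set of poles $B$, such that $V=\pm1/x$ on a disc about each base point. Near $D\setminus B$ write locally $1/f=w^k$. The function $w$ is unique up to a root of unity, which does not affect tameness. In the chart at a base point, $w=yx^{-1/k}$.

Choose a retraction $\pi$ onto $D$ which preserves $x$ near $B$ and is orthogonal outside the discs, interpolating as in Lemma~\ref{tube}(a). Then $(z\circ\pi,w)$ is tame along $D\setminus B$ for every coordinate $z$ in which $V$ is holomorphic. Let $\chi$ be a cut-off function equal to $1$ near $D$ and supported in a sufficiently thin neighborhood of $D$. Put
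$$G=1/f+\e\,\chi\cdot V\circ\pi .$$
The function $\chi f\cdot V\circ\pi$ is smooth on $X\setminus D$. So on the closure of $\{\chi\neq1\}$ the function $1/G=f/(1+\e\chi f\cdot V\circ\pi)$ is $C^1$-close to $f$, and it equals $f$ near the critical points. We fix $\e>0$ so small that $G$ is positive on this set, except at these points.

Near a point of $B$ we have $G=(y^k\pm\e)/x$. This map has no critical point. It has $k$ base points, at which $(y^k\pm\e,x)$ are equivariant tame charts of the required kind.

Near $D\setminus B$ we have $G=w^k+\e V(z)$, which is holomorphic in a tame chart. It is therefore positive except at the critical points of $V$ on $D$, all of which are real. At such a point, $\overline{w\circ c}$ equals $w$ times a root of unity. After multiplying $w$ by a constant and choosing $z$ suitably, we get an equivariant tame chart in which
$$G=\mathrm{const}\pm w^k\pm z^2 .$$
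Replace $w^k$ by $2^{1-k}\delta^kT_k(w/\delta)$, with $\delta$ small, and cut off the difference near the boundary of a fixed ball. The critical point splits into $k-1$ real Morse points. Finally, separate all critical values by adding small real constants.

For small $\e$, the fiber $G=0$ lies in a tubular neighborhood of $D$ and meets a generic normal disc positively in $k$ points. So the fibers are homologous to $kD$.
\end{pf}

\begin{thm}\label{main}
Let $(X,\omega,c)$ be a closed connected real symplectic 4-manifold with $[\omega]$ integral and $\R X\neq\emptyset$. There is an integer $d_0\geq1$ such that, for every sufficiently large integer $\ell$, the manifold $X$ has a totally real symplectic Lefschetz pencil of degree $\ell d_0$.
\end{thm}

\begin{pf}
We apply Proposition~\ref{key} twice. The first application makes all critical values real, and the second removes the non-real critical points.

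{\em Normalization.} Let $f$ be a pencil given by Theorem~\ref{gayet}, of degree $d$ and fiber genus $g$. At a real regular point, $f$ restricts to a submersion from $\R X$ to $\R\mathbb P^1$. So there is an arc of real regular values whose fibers have real points. After a real M\"obius transformation, this arc contains $[-1,+\infty]$. All real critical values are then smaller than $-1$. We regard $f$ as a weighted pencil of order $1$ with pole $D=F_\infty$.

Write each non-real critical value as $\cos(\alpha+i\beta)$, with $\alpha,\beta$ real and $\beta\neq0$. Let $m\geq4g+4$ be a large odd integer. Moving these critical values by $O(1/m)$, through a perturbation near the corresponding critical points, we can arrange that $m\alpha\in2\pi\Z$. Then
$$T_m\big(\cos(\alpha+i\beta)\big)=\cosh m\beta>1 .$$
Choose a compact interval $I\subset(1,\infty)$ of positive length which contains all these numbers.

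{\em First step.} The critical points of $T_m$ are simple and lie in $(-1,1)$, so they are $m$-admissible. Let $f_1=f_\e$ be given by Proposition~\ref{key} for $P=T_m$. Its non-real critical points are those of $f$, and their values lie in $I$. Its real critical points have values smaller than $-1$ or close to $\pm1$. So for small $\e$ no fiber over $I$ has a real node.

We describe the fiber of $f_1$ over $s\in I$. The polynomial $T_m-s$ has $m$ distinct zeros $\tau_1,\dots,\tau_m$. One of them, say $\tau_1$, lies in $(1,\infty)$. By Proposition~\ref{key}(a), in a small fixed ball about a point of $B$ the fiber is the curve
$$2^{m-1}(x-\tau_1y)\cdots(x-\tau_my)=-\e .$$
For small $\e$ this is the Milnor fiber of $m$ distinct lines, a connected surface with $m$ boundary circles. By Proposition~\ref{key}(b),(c), outside these balls the fiber is equivariantly isotopic to the corresponding part of $F_{\tau_1}\cup\dots\cup F_{\tau_m}$. Since $I$ is compact, one small $\e$ works for all $s$, and we fix it.

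Every irreducible component of every $F_{\tau_j}$ meets $B$, and $F_{\tau_1}$ is smooth and connected and contains $B$. Hence the normalization of the fiber over $s$ is connected. It has a real point, because $F_{\tau_1}$ contains a real circle, and this circle cannot stay inside one of the balls. The description also bounds its genus independently of $s$. Thus there is $n_0$ such that every $s\in I$ is $n$-admissible for $f_1$, for all $n\geq n_0$.

{\em Second step.} Let $\ell\geq n_0$ be large. Choose $\ell-1$ distinct points $s_j\in I$ which include the values of $f_1$ at all its non-real critical points. Let $P$ be a real polynomial with $P'(s)=\prod_j(s-s_j)$. Applied to $f_1$ and $P$, Proposition~\ref{key} gives a weighted pencil of order $\ell m$ with pole $D$ and only real critical points.

This weighted pencil has $\ell m|B|$ base points, which is at least $4(g+1)^2$ for large $\ell$. Proposition~\ref{unfold} now gives a totally real symplectic Lefschetz pencil of degree $\ell md$. So we can take $d_0=md$.
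\end{pf}

\section{Real Lefschetz chains associated to real symplectic 4-manifolds}\label{sec:chains}

We use the following case of a theorem of Gompf \cite[Theorem 2.11(b)]{Go2}. Let $f$ be a Lefschetz pencil in which every irreducible component of every fiber contains a base point. Let $J$ be an almost complex structure on $X$ which makes $f$ holomorphic and is standard in the charts at the base points. Then $J$ is tamed by a symplectic form.

\begin{thm}\label{char}
A closed connected oriented real 4-manifold $(X,c)$ has a totally real Lefschetz pencil if and only if $\R X\neq\emptyset$ and $X$ has a real symplectic form.
\end{thm}

\begin{pf}
Rational classes are dense in the $(-1)$-eigenspace of $c^*$ on $H^2(X;\R)$. So a real symplectic form can be perturbed and rescaled to one with integral class. If $\R X\neq\emptyset$, Theorem~\ref{main} then gives the pencil.

Conversely, let $f$ be a totally real pencil. Choose an invariant metric which is standard in the charts at the base points and critical points. At a regular point, let $J$ be the positive rotation through a right angle on $\ker df$, and the lift of the complex structure of $\CP^1$ on the orthogonal complement. In the charts $J$ is standard, so it extends over $X$, and it anticommutes with $dc$. By Gompf's theorem, $J$ is tamed by a symplectic form $\omega$. It is then also tamed by $-c^*\omega$. Hence $\omega-c^*\omega$ is a real symplectic form.

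If $f$ has a critical point, this point is real. Otherwise, blowing up $B$ gives a surface bundle over $S^2$ with $|B|$ disjoint sections of square $-1$. For a fiber of positive genus, the identity component of the group of diffeomorphisms fixing a point is contractible \cite{EE}, so every section would have square $0$. Thus the fiber is a sphere. Disjoint sections of a sphere bundle have opposite squares, so $B$ is a single point, which must be real.
\end{pf}

Recall from \cite{S1} that a real Lefschetz chain is a sequence of isotopy classes of pairs $(c_j,a_j)$. Here $c_j$ is a real structure on a fixed closed surface, $a_j$ is a non-contractible $c_j$-invariant simple closed curve, and $c_{j+1}\circ c_j$ is the Dehn twist about $a_j$. Salepci assigns such a chain to each relatively minimal real Lefschetz fibration over $S^2$ with only real critical values, once a direction of the real circle and a marking of a pair of conjugate fibers are chosen. She proves that in fiber genus greater than one the chain determines the fibration up to equivariant isomorphism \cite[Section 6]{S1}.

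\begin{cor}\label{chains}
Every closed connected real symplectic 4-manifold with a real point has an equivariant blow-up which is a relatively minimal totally real Lefschetz fibration over $S^2$ of fiber genus greater than one. This blow-up, together with its real structure, is therefore determined by a real Lefschetz chain.
\end{cor}

\begin{pf}
As above, we may assume that $[\omega]$ is integral. Take a totally real pencil of large degree $d\geq3$ and blow up its base points. By the adjunction formula, the fiber genus exceeds one.

Suppose that a fiber contains a sphere of square $-1$. Then the corresponding fiber of the pencil has two components $A,A'$ with $A\cdot A'=1$, and $A$ is a symplectic sphere. We have $A^2=d\int_A\omega-1\geq2$, and likewise $A'^2\geq2$, so $b^+(X)\geq2$. But by McDuff's theorem \cite{M}, a closed symplectic 4-manifold containing a symplectic sphere of non-negative square is a blow-up of $\CP^2$ or of a ruled surface, and so has $b^+=1$. This contradiction proves relative minimality.
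\end{pf}

\begin{cor}\label{groups}
Every finitely presented group $\Gamma$ is the fundamental group of the total space of a totally real Lefschetz fibration over $S^2$.
\end{cor}

\begin{pf}
By Corollary~\ref{chains}, it suffices to find a real symplectic 4-manifold with a real point and fundamental group $\Gamma$. We carry out Gompf's construction \cite{Go1} equivariantly.

Take a finite simplicial complex with fundamental group $\Gamma$. Present $\Gamma$ with the edges as generators, and with the triangles and the edges of a maximal tree as relators. Each relator contains some generator exactly once, so it belongs to a basis of the free group. Identify the free group with the fundamental group of a handlebody $Y\times[-1,1]$, where $Y$ is a disc with holes. Let $\Sigma$ be its boundary, with the real structure given by reflecting $[-1,1]$. Every automorphism of the free group is induced by a diffeomorphism of the handlebody. So each relator is represented by a simple closed curve on $\Sigma$ which is homologically non-trivial in the handlebody.

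Add to these curves a complete system of invariant meridians, and call the resulting curves $\gamma_j$. The quotient of $\pi_1(\Sigma)$ by the $\gamma_j$ is $\Gamma$, and the curves $c(\gamma_j)$ are also trivial in it. An invariant meridian $\mu$ satisfies $c_*[\mu]=-[\mu]$. So, after twisting some relator curves about meridians, we may assume that $[\gamma_j]\neq c_*[\gamma_j]$ for all $j$.

Give $T^2=\R^2/\Z^2$ the real structure $(u,v)\mapsto(u,-v)$, and give $\Sigma\times T^2$ a real product symplectic form. For distinct $v_j\in(0,\frac12)$, the Lagrangian tori $L_j=\gamma_j\times\{v=v_j\}$ and their conjugates are pairwise disjoint. Since $[L_j]\neq c_*[L_j]$, a generic anti-invariant cohomology class is non-zero on every $L_j$. Represent it by an anti-invariant closed form which restricts to an area form on each $L_j$. Adding a small multiple of this form makes all these tori symplectic.

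Take also a torus $\{p\}\times T^2$, with $p$ non-real and not on any $\gamma_j$ or $c(\gamma_j)$. Along this torus and along each $L_j$, form the symplectic sum with a rational elliptic surface along a regular fiber, and form the mirror sums along the conjugate tori. The result is real symplectic, and its real part is unchanged. The complement of a regular fiber in a rational elliptic surface is simply connected, so the sums kill exactly the fundamental groups of the tori. The resulting fundamental group is $\Gamma$.
\end{pf}

\end{document}
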